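\documentclass[a4paper, 10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Hdim}{H.dim}
\DeclareMathOperator{\diam}{diam}

\title{Record minima and the dimension of sets of numbers of bounded type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\BB(t)$ be the set of points whose orbit under the Gauss map never falls below $t$, and let $\EE$ be the set of points whose orbit never falls below its starting point. Carminati and Tiozzo proved that the Hausdorff dimension of $\BB(t)$ is continuous in $t$, equals that of $\EE\cap[t,1]$, and is constant on the tuning windows to the left of the Feigenbaum value. We give a short, elementary proof of all three statements. The equality of dimensions is obtained for all parameters at once, by cutting orbits at their record minima. Continuity then follows from it, instead of being an ingredient.
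\end{abstract}

\section{Introduction}

The Gauss map, given by $G(x):=\{1/x\}$ and $G(0):=0$, erases the first digit of the continued fraction $x=[0;a_1,a_2,\dots]$. A digit is large when the corresponding point of the orbit is close to $0$. So the classical set $\BB_N$ of irrationals with all digits at most $N$ can be described by a lower bound on the orbit. In \cite{CT}, Carminati and Tiozzo let this bound vary continuously.

\begin{definition}
For $t\in[0,1]$ we set
\begin{align*}
\BB(t)&:=\{x\in[0,1] \ : \ G^k(x)\geq t \ \ \forall k\geq 0\},\\
\EE&:=\{x\in[0,1] \ : \ G^k(x)\geq x \ \ \forall k\geq 0\},
\end{align*}
and $\EE(t):=\EE\cap[t,1]$, $\eta(t):=\Hdim\BB(t)$.
\end{definition}

The empty set is given dimension $0$. The sets $\BB(t)$ are forward invariant, shrink as $t$ grows, and contain no rationals when $t>0$. Moreover $\EE(t)\subseteq\BB(t)$.

\medskip
\noindent\textbf{Hausdorff dimension.}
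Two more objects enter the main theorem of \cite{CT}. A rational $r\in(0,1)$ has an expansion $[0;S_0]$ of even length and an expansion $[0;S_1]$ of odd length. Its \emph{tuning window} is
$$W_r:=[\omega,\alpha),\qquad \omega:=[0;S_1\overline{S_0}],\quad \alpha:=[0;\overline{S_0}].$$
The \emph{Feigenbaum value} $c_F=[0;2,1,1,2,2,2,1,1,\dots]$ is the number whose digit sequence is fixed by the substitution $1\mapsto 2$, $2\mapsto 211$.

\begin{theorem}[Carminati--Tiozzo]\label{main}
The following hold.
\begin{enumerate}
\item The function $\eta$ is continuous on $[0,1]$.
\item $\Hdim\BB(t)=\Hdim\EE(t)$ for every $t\in[0,1]$.
\item For every rational $r\in(0,c_F)$, the function $\eta$ is constant on $\overline{W_r}$.
\end{enumerate}
\end{theorem}

In \cite{CT}, part (3) is stated for extremal $r$, that is, when $r$ is smaller than all its other nonzero iterates. We shall not need this assumption.

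The original proof derives (1) from a theorem of Raith \cite{Ra}, and from Hensley's asymptotic formula \cite{He} at $t=0$. It obtains (2) for untuned parameters from (1) and the density of the so-called dominant points, which rests on an induction on strings and on the structure of the gaps of $\EE$. The other parameters are reached by renormalization. None of these tools is used here. We only need standard facts on continued fractions and the basic properties of Hausdorff dimension, including the mass distribution principle.

\medskip
\noindent\textbf{Record minima.}
Call a string \emph{minimal} if none of its rotations is smaller, in the order that strings inherit from the real line. We prove (2) first, in three steps.

\begin{enumerate}
\item An orbit in $\BB(t)$ either enters $\EE(t)$ or reaches a new record minimum infinitely often. The digits between two consecutive records form a minimal string (Lemma \ref{descent}).
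\item Once the least element is removed, a finite set of minimal strings of length $n$ splits into at most $n$ classes, and concatenations within a class stay above the removed string (Lemma \ref{classes}).
\item Two applications of step 2 produce Cantor sets whose orbits all enter $\EE(t)$. This bounds the total weight of the minimal strings in terms of $\Hdim\EE(t)$ (Proposition \ref{count}), and by step 1 it bounds $\Hdim\BB(t)$.
\end{enumerate}

Part (1) is then quick: $\Hdim\EE(t)$ is right-continuous by countable stability, and $\Hdim\BB(t)$ is left-continuous by compactness. Part (3) comes down to comparing two denominators (Proposition \ref{window}).

\medskip
\noindent\textbf{Earlier work and other relations.}
The prototype of Theorem \ref{main} is due to Urba\'nski \cite{Ur1,Ur2}, for expanding circle maps. Analogues of (2) were proved by Tiozzo \cite{Ti} for real quadratic polynomials, and by Baker and Kong \cite{BK} and Allaart and Kong \cite{AK} for $\beta$-transformations. The last paper proceeds through transitivity and renormalization. The Gauss map with a hole at $1$ has recently been studied by Liu and Liao \cite{LL}.

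Several of our ingredients have antecedents. Minimal strings are the powers of Lyndon words for the alternating order, also called Galois words \cite{Re,DRR}. Cutting at record minima is a variant of the Lyndon factorization of infinite words \cite{BW,PZ}. Lemma \ref{descent} is implicit in the remark closing \S3 of \cite{CT}, where it depends on the description of the gaps of $\EE$; we prove it directly. The classes of Lemma \ref{classes} are the states of the Knuth--Morris--Pratt automaton \cite{KMP}, and play the role of the vertices of Hofbauer's Markov diagram \cite{Ho}. Placing a low prefix in front of a Cantor set in order to land in the parameter set is an idea used in \cite{CT} and, for the Markov and Lagrange spectra, by Moreira \cite{Mo}. The covering argument for left continuity is of a type that goes back to Furstenberg \cite{Fu}; compare \cite[Lemma 3.2]{MM}. Finally, Lemmas \ref{Kr} and \ref{doubling} reprove facts from \cite[\S\S3--4]{CT}, and comparing a window with a period-doubling window is also the strategy of that paper.

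What we believe to be new is the counting argument of Section \ref{minimal}, the resulting proof of (2) without continuity, and the estimate of denominators that replaces the tuning operators in (3).

\section{Preliminaries}

\subsection{Strings and their order}

A \emph{string} is a finite nonempty sequence $S=(a_1,\dots,a_n)$ of positive integers, and $|S|:=n$. As in \cite{CT}, we write
$$S\cdot x=f_S(x):=[0;a_1,\dots,a_{n-1},a_n+x]\qquad (0\leq x\leq 1)$$
and let $q(S)$ be the denominator of $[0;S]=S\cdot 0$. The map $f_S$ is increasing for even $|S|$ and decreasing for odd $|S|$. We have $|f_S'(x)|=(q(S)+q'x)^{-2}$, where $q'\leq q(S)$ is the denominator of the previous convergent. Hence
\begin{equation}\label{der}
\frac{1}{4q(S)^2}\leq |f_S'(x)|\leq\frac{1}{q(S)^2}.
\end{equation}
We also use the standard inequalities
\begin{equation}\label{den}
q(ST)\geq q(S)q(T),\qquad q(S)^2\geq 2^{|S|-1}.
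\end{equation}

For $A\subseteq[0,1]$, let $\widehat A:=\bigcup_{k\geq0}G^{-k}(A)$ be the set of points whose orbit enters $A$. Apart from rationals, it is the union of $A$ and the countably many sets $S\cdot A$. So \eqref{der} gives
\begin{equation}\label{hat}
\Hdim\widehat A=\Hdim (S\cdot A)=\Hdim A .
\end{equation}

The intervals $S\cdot(0,1)$, for $S$ of a fixed length, are pairwise disjoint. If $|S|=|T|$, we write $S<T$ when $S\cdot(0,1)$ lies to the left of $T\cdot(0,1)$. This is a total order on the strings of each length. If $S<T$, then:
\begin{itemize}
\item[(O1)] every irrational beginning with $S$ is smaller than every irrational beginning with $T$;
\item[(O2)] $SU<TV$ whenever $|U|=|V|$;
\item[(O3)] $YS>YT$ whenever $f_Y$ is decreasing.
\end{itemize}

\subsection{Cantor sets generated by strings}

For a set $\cA$ of strings, finite or not, put
$$K(\cA):=\{[0;A_1A_2A_3\dots] \ : \ A_i\in\cA\}.$$
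The next lemma is textbook material \cite[Chapter 9]{Fa}.

\begin{lemma}\label{dim}
Let $s>0$.
\begin{enumerate}
\item[(i)] If $\sum_{S\in\cA}q(S)^{-2s}<1$, then $\Hdim K(\cA)\leq s$.
\item[(ii)] Suppose that $\cA$ is finite, that the sets $S\cdot K(\cA)$, $S\in\cA$, are pairwise disjoint, and that $|f_S'|\geq m_S>0$ on $[0,1]$. If $\sum_{S\in\cA}m_S^s\geq1$, then $\Hdim K(\cA)\geq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cover $K:=K(\cA)$ by the intervals $A_1\cdots A_k\cdot[0,1]$. By \eqref{der}, the $s$-th powers of their lengths add up to at most $(\sum_{\cA}q(S)^{-2s})^k$, which tends to $0$.

(ii) The compact sets $S\cdot K$ are at mutual distance at least some $c>0$. Choose probabilities $p_S\leq m_S^s<1$, and let $\mu$ be the corresponding Bernoulli measure on $K$, which has no atoms. A set $U\subseteq K$ with more than one point lies in a deepest piece $A_1\cdots A_k\cdot K$, with $k\geq0$. Then $\diam U\geq c\,m_{A_1}\cdots m_{A_k}$, so $\mu(U)\leq p_{A_1}\cdots p_{A_k}\leq(\diam U/c)^s$. Now apply the mass distribution principle.
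\end{proof}

\section{Tuning windows}\label{tuning}

This section is needed only for part (3) of the theorem. Let $r=[0;S_0]=[0;S_1]$ be a rational in $(0,1)$, with $W_r=[\omega,\alpha)$, and set $K_r:=K(\{S_0,S_1\})$.

\begin{lemma}\label{Kr}
We have:
\begin{enumerate}
\item[(i)] $S_1\cdot K_r\subseteq[\omega,r)$ and $S_0\cdot K_r\subseteq(r,\alpha]$;
\item[(ii)] $\BB(\omega)\cap[\omega,\alpha]\subseteq K_r$;
\item[(iii)] $\BB(r)=\BB(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Observe that
$$S_1\cdot[0,\alpha]=[\omega,r],\qquad S_0\cdot[0,\alpha]=[r,\alpha].$$
Both maps preserve $[0,\alpha]$, so $K_r\subseteq(0,\alpha]$, which gives (i). A point of $\BB(\omega)\cap[\omega,\alpha]$ has the form $S_i\cdot y$ with $y\leq\alpha$, and by invariance $y$ lies in the same set. Iterating gives (ii). In the same way, a point of $\BB(r)\cap[r,\alpha]$ has the form $S_0\cdot y$ with $y$ in the same set, so it equals $[0;\overline{S_0}]=\alpha$. Thus no orbit in $\BB(r)$ enters $[r,\alpha)$, which is (iii).
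\end{proof}

The period-doubling strings are defined by
$$Z_1:=(2),\quad Z_1':=(1,1),\qquad Z_{n+1}:=Z_nZ_n',\quad Z_{n+1}':=Z_nZ_n.$$
By induction, $Z_n$ and $Z_n'$ are the odd and even expansions of a rational $r_n$, and $r_{n+1}=Z_n\cdot r_n<Z_n\cdot0=r_n$. Also by induction, the substitution defining $c_F$ sends $Z_n,Z_n'$ to $Z_{n+1},Z_{n+1}'$, so $c_F$ begins with every $Z_n$. Hence the left endpoints $\omega_n:=[0;Z_n\overline{Z_n'}]$ of the windows $W_{r_n}$ converge to $c_F$.

\begin{lemma}\label{doubling}
For every $n\geq1$ we have $K_{r_n}\subseteq\BB(\omega_n)$.
\end{lemma}

\begin{proof}
Write the expansion of $x\in K_{r_n}$ as a concatenation of blocks $Z_n$, $Z_n'$. An iterate of $x$ that starts at the beginning of a block lies in $K_{r_n}$, so it is at least $\omega_n$ by Lemma \ref{Kr}(i). We show by induction that an iterate starting strictly inside a block exceeds $r_n$. This suffices, since $r_n>\omega_n$.

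For $n=1$, such an iterate begins with the digit $1$, so it exceeds $1/2=r_1$. For the inductive step, split each block of level $n+1$ into its two blocks of level $n$. An iterate starting strictly inside a block of level $n$ exceeds $r_n>r_{n+1}$. The remaining iterates start at a splitting point. Since every block of level $n+1$ begins with $Z_n$, they begin with either $Z_n'$ or $Z_nZ_n=Z_{n+1}'$. These strings have even length, so the iterate exceeds $r_n$ or $r_{n+1}$, respectively.
\end{proof}

\begin{proposition}\label{window}
If $r<c_F$, then $\Hdim K_r\leq\eta(\alpha)$.
\end{proposition}

\begin{proof}
Let $q$ be the denominator of $r$, and note that $q\geq3$ because $r<1/2$. Define $d>0$ by $2q^{-2d}=1$. By Lemma \ref{dim}(i), $\Hdim K_r\leq d$.

Let $n\geq 1$ be the least integer with $r<\omega_n$. The last two lemmas give
$$K_{r_n}\subseteq\BB(\omega_n)\subseteq\BB(r)=\BB(\alpha).$$
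So it is enough to prove $\Hdim K_{r_n}\geq d$. By Lemmas \ref{dim}(ii) and \ref{Kr}(i), this follows from
\begin{equation}\label{goal}
|f_{Z_n}'|\geq q^{-2},\qquad |f_{Z_n'}'|\geq q^{-2}\qquad\text{on }[0,1].
\end{equation}
If $n=1$, both sides on the left equal $(2+x)^{-2}\geq1/9\geq q^{-2}$. If $n\geq2$, then $\omega_{n-1}\leq r<\omega_n$, and both $\omega_{n-1}$ and $\omega_n$ begin with $Z_n$. Therefore $r=Z_n\cdot y$ for a rational $y\in(0,1)$. The denominator of $y$ is at least $2$, so \eqref{den} gives $q\geq2q(Z_n)=2q(Z_n')$. Now \eqref{goal} follows from \eqref{der}.
\end{proof}

\section{Minimal strings}\label{minimal}

\begin{definition}
A string $L$ is \emph{minimal} if $YX\geq L$ for every splitting $L=XY$.
\end{definition}

\subsection{First descents and concatenation}

\begin{lemma}\label{descent}
Let $x\in(0,1)\setminus\EE$ be irrational, and let $n$ be the least integer with $G^n(x)<x$. Then the first $n$ digits of $x$ form a minimal string.
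\end{lemma}

\begin{proof}
Call this string $L$ and put $y:=G^n(x)$. By the choice of $n$,
\begin{equation}\label{suffix}
Y\cdot y\geq x>y\qquad\text{for every nonempty suffix $Y$ of $L$}.
\end{equation}
Let $L=XY$ with $X$, $Y$ nonempty, and write also $L=UV$ with $|U|=|Y|$ and $|V|=|X|$. The number $x$ begins both with $U$ and with $X$. So \eqref{suffix} and (O1) give $Y\geq U$ and $V\geq X$.

If $Y>U$, then $YX>UV=L$ by (O2). If $Y=U$, then $f_Y(V\cdot y)=x\leq f_Y(y)$, although $V\cdot y>y$. Hence $f_Y$ is decreasing, and (O3) gives $YX\geq YV=L$.
\end{proof}

Because $G$ reverses orientation, a concatenation of minimal strings can dip below all of them. For example, $(2,2)$ and $(1,1)$ are minimal, but $(2,2,1,1)$ contains $(2,1)$, which is smaller than both. Sorting the strings into a few classes removes this problem.

\begin{lemma}\label{classes}
Let $\cA$ be a finite set of minimal strings of length $n$, with least element $P$. Then $\cA\setminus\{P\}$ can be partitioned into at most $n$ classes with the following property: for each class $\cC$, every point in the orbit of a point of $K(\cC)$ begins with a string of length $n$ that is greater than $P$.
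\end{lemma}

\begin{proof}
For $L\in\cA\setminus\{P\}$, let $j(L)\in\{0,\dots,n-1\}$ be the length of the longest suffix of $L$, possibly empty, that is a prefix of $P$. Let $\cC$ be the class on which $j(L)$ takes a given value $j$. All strings of $\cC$ end with the same $j$ digits, namely the first $j$ digits of $P$.

The first $n$ digits of an iterate of a point of $K(\cC)$ form a string $YX$, where $Y$ is a nonempty suffix of some $L\in\cC$ and $X$ is a possibly empty prefix of some $M\in\cC$. There are two cases.

Suppose $Y$ is not a prefix of $P$. The rotation of $L$ that begins with $Y$ is at least $L$, hence greater than $P$. So $Y$ is greater than the prefix of $P$ of the same length, and $YX>P$ by (O2).

Suppose $Y$ is a prefix of $P$. Then $|Y|\leq j$, so $Y$ is a suffix of $M$ as well. Since $|X|+|Y|=n$, we have $M=XY$, and therefore $YX\geq M>P$.
\end{proof}

\subsection{Counting minimal strings}

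Let $\MM_n(t)$ be the set of minimal strings of length $n$ that begin the expansion of some irrational in $[t,1]$, and let $\MM(t):=\bigcup_n\MM_n(t)$.

\begin{proposition}\label{count}
If $t\in[0,1]$ and $s>\Hdim\EE(t)$, then
$$\sum_{L\in\MM(t)}q(L)^{-2s}<\infty.$$
\end{proposition}

\begin{proof}
Fix $\sigma$ with $\Hdim\EE(t)<\sigma<s$. Let $\cA$ be a finite nonempty subset of $\MM_n(t)$, with least element $P$. Apply Lemma \ref{classes} to $\cA$, and let $\cC$ be one of the classes. Some irrational in $[t,1]$ begins with $P$, so (O1) gives
$$K(\cC)\subseteq\BB(t).$$

Now apply Lemma \ref{classes} to $\cC$. Let $Q$ be the least element of $\cC$, and let $\cD$ be one of the classes of $\cC\setminus\{Q\}$. Take any
$$x\in Q\cdot K(\cD)\subseteq K(\cC)\subseteq\BB(t).$$
For $k\geq n$, the point $G^k(x)$ begins with a string greater than $Q$, so $G^k(x)>x$. Hence the orbit of $x$ has a least element, which is one of its first $n$ points. That element belongs to $\EE(t)$. We have shown that $Q\cdot K(\cD)\subseteq\widehat{\EE(t)}$, and \eqref{hat} yields
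$$\Hdim K(\cD)\leq\Hdim\EE(t)<\sigma.$$

The strings of $\cD$ have equal length, so Lemma \ref{dim}(ii) applies, with $m_L=1/(4q(L)^2)$. It shows that $\sum_{L\in\cD}q(L)^{-2\sigma}<4^\sigma$. The set $\cA$ consists of $P$, at most $n$ strings $Q$, and at most $n^2$ classes $\cD$. As $\cA$ was an arbitrary finite subset of $\MM_n(t)$,
$$\sum_{L\in\MM_n(t)}q(L)^{-2\sigma}\leq1+n+4^\sigma n^2.$$
Finally, by \eqref{den},
$$\sum_{L\in\MM(t)}q(L)^{-2s}\leq\sum_{n\geq1}(1+n+4^\sigma n^2)\,2^{-(n-1)(s-\sigma)}<\infty.\qedhere$$
\end{proof}

\section{Fractal dimension}

\subsection{Equality of dimensions}

We prove Theorem \ref{main}(2). Since $\EE(t)\subseteq\BB(t)$, it suffices to show that $\eta(t)\leq s$ for every $s>\Hdim\EE(t)$. By Proposition \ref{count}, we can delete finitely many strings from $\MM(t)$ so that the remaining set $\cR$ satisfies $\sum_{L\in\cR}q(L)^{-2s}<1$. Then $\Hdim K(\cR)\leq s$ by Lemma \ref{dim}(i). In view of \eqref{hat}, it only remains to check that
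\begin{equation}\label{cover}
\BB(t)\subseteq\QQ\cup\widehat{\EE(t)}\cup\widehat{K(\cR)}.
\end{equation}

Let $x_0\in\BB(t)$ be an irrational whose orbit avoids $\EE(t)$, and hence avoids $\EE$. Define $x_i$ to be the first iterate of $x_{i-1}$ that is smaller than $x_{i-1}$. By Lemma \ref{descent},
$$x_{i-1}=L_i\cdot x_i\qquad\text{with } L_i\in\MM(t).$$
The records $x_i$ decrease strictly to a limit $m$.

No string $L$ equals $L_i$ for infinitely many $i$. Otherwise, passing to the limit would give $L\cdot m=m$, and for any such $i$ we would get from \eqref{der}
$$x_{i-1}-m=|L\cdot x_i-L\cdot m|\leq x_i-m,$$
contrary to $x_i<x_{i-1}$. Consequently $L_i\in\cR$ for all large $i$, and so $x_i\in K(\cR)$ for large $i$. This proves \eqref{cover}. \qed

\subsection{Continuity}

We prove Theorem \ref{main}(1). Recall that $\eta$ is nonincreasing.

\medskip
\noindent\emph{Right continuity.} Let $t<1$. Up to one point, $\EE(t)$ is the union of the sets $\EE(t+1/k)$ over all large $k$. By part (2) and the countable stability of Hausdorff dimension, $\eta(t)=\sup_k\eta(t+1/k)$.

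\medskip
\noindent\emph{Left continuity.} Let $t>0$ and $s>\eta(t)$. We must find $t'<t$ with $\eta(t')\leq s$. Fix an integer $N>1/t$, so that $N\geq 2$. The set $\BB_N$ is compact and has no isolated points, and $G$ is continuous on it. For $t'\geq1/N$, the set $\BB(t')$ is a closed subset of $\BB_N$. There is $c>0$ such that any two points of $\BB_N$ with different first digits are at distance at least $c$.

Since $s>\eta(t)$, we can cover $\BB(t)$ by finitely many open intervals $U_i$, each meeting $\BB(t)$, with $\sum_i|U_i|^s<(c/4)^s$. Let $T_i$ be the longest common prefix of the points of $U_i\cap\BB_N$. It is nonempty because $|U_i|<c$, and finite because $\BB_N$ has no isolated points. The interval $U_i$ contains points $T_i\cdot x$ and $T_i\cdot y$, where $x,y\in\BB_N$ have different first digits. By \eqref{der}, $|U_i|\geq c/(4q(T_i)^2)$, and therefore
$$\sum_i q(T_i)^{-2s}<1.$$

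The compact sets $\BB(t')$, for $1/N\leq t'<t$, are nested and have intersection $\BB(t)$. So one of them is covered by the $U_i$. Every point of this $\BB(t')$ begins with some $T_i$, and invariance gives $\BB(t')\subseteq K(\{T_i\})$. By Lemma \ref{dim}(i), $\eta(t')\leq s$. \qed

\begin{remark}
The parameter $t=0$ needed no separate treatment. Since $\BB(0)=[0,1]$, the proof also yields $\Hdim\EE=1$ and Jarn\'ik's classical result that $\Hdim\BB_N\to1$.
\end{remark}

\subsection{Constancy on tuning windows}

We prove Theorem \ref{main}(3). Let $r\in(0,c_F)$ be rational, with $W_r=[\omega,\alpha)$. Since $\EE(\omega)\subseteq\BB(\omega)$, Lemma \ref{Kr}(ii) gives $\EE(\omega)\subseteq\EE(\alpha)\cup K_r$. By part (2) and Proposition \ref{window},
$$\eta(\omega)\leq\max\{\eta(\alpha),\ \Hdim K_r\}=\eta(\alpha).$$
As $\eta$ is nonincreasing, it is constant on $[\omega,\alpha]$. \qed

\end{document}
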